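\documentclass[letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Rank and intersections in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
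Let $G$ be hyperbolic relative to virtually polycyclic subgroups. We bound the rank of the intersection of two locally quasiconvex subgroups of $G$ in terms of their ranks, with no hypothesis on torsion. For hyperbolic $G$ this answers a question of Lazarovich and Munro, and the theorem also applies to all rank one lattices. We answer a second question of theirs in the negative, and we show that Delzant's finiteness theorem for two-generator subgroups fails in the presence of torsion.
\end{abstract}

\section{Introduction}

Howson \cite{Howson} proved that the rank of the intersection of two subgroups of a free group is bounded in terms of the ranks of the two subgroups. The optimal bound is now known for free groups \cite{Friedman,Mineyev}, surface groups \cite{AJ} and limit groups \cite{FM}. In a general hyperbolic group, however, such an intersection need not even be finitely generated \cite{Rips}. The purpose of this note is to establish a bound for locally quasiconvex subgroups, allowing both torsion and parabolic elements.

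Let $G$ be a finitely generated group that is hyperbolic relative to a finite family $\Per$ of subgroups. The family may be empty, in which case $G$ is hyperbolic. Call $H\le G$ \define{locally quasiconvex} if every finitely generated subgroup of $H$ is relatively quasiconvex in $G$. For empty $\Per$ this refers to ordinary quasiconvexity.

\begin{theorem}\label{th:main}
Let $G$ be hyperbolic relative to a finite, possibly empty, family of virtually polycyclic subgroups. For each $r\ge1$ there is an $N$ such that
\[
\rank(H\cap K)\le N
\]
whenever $H,K\le G$ are locally quasiconvex subgroups of rank at most $r$.
\end{theorem}

Lazarovich and Munro \cite[Theorem A]{LM} recently proved this when $G$ is hyperbolic and $H$ and $K$ are torsion-free. They note that their theorem on carrier graphs fails as stated when there is torsion, and they ask whether the bound on intersections survives \cite[Question 3.7]{LM}. Theorem~\ref{th:main} shows that it does. If $G$ is hyperbolic and virtually torsion-free, this can be deduced from their result by passing to finite index. That reduction is not available in general: there is a hyperbolic group that is not residually finite \cite{OpenAI}, and hence one that is not virtually torsion-free \cite{KapWise}.

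\begin{corollary}\label{cor:cases}
The rank of $H\cap K$ is bounded in terms of $G$, $\rank(H)$ and $\rank(K)$ for finitely generated $H,K\le G$ in each of the following situations:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item $G$ is a hyperbolic group, and $H$ and $K$ are locally quasiconvex.
\item $G$ is a geometrically finite group of isometries of a negatively curved symmetric space, for instance a lattice, and all finitely generated subgroups of $H$ and $K$ are geometrically finite.
\item $G$ is a lattice in $\mathrm{PSL}_2(\mathbb C)$, and $H$ and $K$ are geometrically finite of infinite index.
\end{enumerate}
\end{corollary}
\begin{proof}
Case (i) is the case $\Per=\emptyset$. In (ii), $G$ is hyperbolic relative to its maximal parabolic subgroups, which are finitely generated and virtually nilpotent \cite{Bowditch}, and its geometrically finite subgroups are relatively quasiconvex \cite{Hruska}. Case (iii) follows from (ii), since Thurston showed that finitely generated subgroups of a geometrically finite Kleinian group of infinite covolume are geometrically finite \cite[Proposition 7.1]{Morgan}.
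\end{proof}

The proof also removes the hypothesis on torsion from a finiteness theorem of Kapovich and Weidmann \cite{KW}. For related finiteness results in torsion-free relatively hyperbolic groups, see Weidmann--Weller \cite{WW}.

\begin{theorem}\label{th:finite}
For each $r$, a hyperbolic group has only finitely many conjugacy classes of one-ended, locally quasiconvex subgroups of rank at most $r$.
\end{theorem}

Our arguments use compactness and give no explicit value of $N$. The next two examples show that $N$ must depend on $G$, and that local quasiconvexity is needed in both theorems already for $r=2$.

\begin{counterexample}[Dependence on $G$]
Lazarovich and Munro also ask whether, for locally quasiconvex subgroups of $\Isom(\Hy^d)$, there is a bound depending only on $d$ and the two ranks \cite[Question 3.8]{LM}. For $d\ge4$ there is none, even when the two subgroups generate a convex cocompact group. Let $H=\langle a,b\rangle$ be a Fuchsian Schottky group, acting on $\Hy^d\supset\Hy^2$ in the standard way. Let $\omega$ be a rotation of order $n$ fixing $\Hy^2$ pointwise. Then $G=H\times\langle\omega\rangle$ is convex cocompact and virtually free, and $K=\langle a\omega,b\rangle$ is free of rank two. The intersection $H\cap K$ has index $n$ in $H$, and hence rank $n+1$. This leaves open the variant of the question in which $\langle H,K\rangle$ is required to be discrete and torsion-free.
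\end{counterexample}

\begin{counterexample}[Two generators]
Delzant \cite{Delzant} proved that a torsion-free hyperbolic group has finitely many conjugacy classes of one-ended two-generator subgroups, with no quasiconvexity hypothesis. A variant of the Rips construction \cite{Rips} shows that this is false with torsion.

Let $A=\langle a\mid a^3\rangle\times F(t,z)$. In $A*\langle s\rangle$ set $b=s\inv as$ and
\[
w_i=\prod_{j=1001+100i}^{1100+100i}(ab)^ja\inv b\qquad(i=1,2,3,4).
\]
Let $G$ be the quotient by the four relators $t\inv btw_1$, $tbt\inv w_2$, $sw_3$ and $zw_4$. Each relator has more than $400000$ syllables. Any $30000$ consecutive syllables of a cyclic relator contain some subword $a\inv b(ab)^ja\inv$, which occurs only once among the relators and their inverses. Thus $C'(1/6)$ holds over the free product. Consequently $A$ embeds in $G$ \cite[\S V.9]{LS} and $G$ is hyperbolic relative to the two factors \cite{Pankratev,Osin}. As the factors are hyperbolic, $G$ is hyperbolic and $A$ is quasiconvex.

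The subgroup $R=\langle a,b\rangle$ contains $s$ and $z$ and is normalized by $t$. It is therefore the kernel of the map $G\to\Z$ given by the exponent sum of $t$. Since $R$ is infinite and finitely generated, $G$ is one-ended. Because $t$ commutes with $a$, we have $(t^ns)\inv a(t^ns)=b$. Hence
\[
G_n=\langle a,t^ns\rangle=R\langle t^n\rangle
\]
has index $n$. The $G_n$ are pairwise nonconjugate, one-ended, quasiconvex subgroups of rank two. Moreover, $G_n$ meets the locally quasiconvex subgroup $\langle t,z\rangle$ in a free group of rank $n+1$.
\end{counterexample}

\noindent\textbf{Acknowledgments}: The strategy of absorbing short edges of a minimal carrier and playing ping-pong with the long ones comes from Kapovich--Weidmann \cite{KW}; see also \cite{LM,WW}. Weighting edges by the orders of their stabilizers goes back to Linnell \cite{Linnell}, and we fold trees as in Bestvina--Feighn \cite{BF}. The second half of the proof of Lemma~\ref{lem:cluster} is a combination argument in the style of Mart\'inez-Pedroza \cite{MP}. Counting branch points is modeled on the usual proof of Howson's theorem by graphs, and Lemma~\ref{lem:rank} uses Toussaint's relative neighborhood graph \cite{Toussaint}.

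\section{Setup}

Fix $G$ and $\Per$ as in Theorem~\ref{th:main}. We may assume that the members of $\Per$ are infinite. Their left cosets are the \define{peripheral cosets}. Since these groups are virtually polycyclic, there is a uniform bound on the ranks of their subgroups.

Let $S$ be a sufficiently large finite symmetric generating set of $G$, with word metric $d_S$. Write $B_t$ for the closed $d_S$--ball of radius $t$ about $1$, and $\Nb_t(A)$ for the closed $d_S$--neighborhood of $A\subset G$. Let $X$ be the Cayley graph of $G$ with respect to the disjoint union of $S$ and the sets $P\setminus\{1\}$, $P\in\Per$, and let $d\le d_S$ be its metric. Geodesics and Gromov products
\[
(x|y)_o=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big)
\]
always refer to $d$, and points are always vertices. By \cite[Theorem 3.26]{Osin} and the hyperbolicity of $X$, there is an integer $\delta\ge1$ with the following properties.
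\begin{itemize}
\item[(G1)] Each point on a side of a geodesic $k$--gon, $k\ge3$, is within $d_S$--distance $(k-2)\delta$ of a point on another side.
\item[(G2)] $(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta$. Equivalently,
\[d(o,y)+d(x,z)\le\max\{d(o,x)+d(y,z),\,d(o,z)+d(x,y)\}+2\delta.\]
\item[(G3)] The points of $[o,x]$ and $[o,y]$ at distance $t\le(x|y)_o$ from $o$ are within $d$--distance $\delta$. Also $(x|y)_o\le d(o,[x,y])\le(x|y)_o+\delta$, and for any three points there is a point at which their pairwise Gromov products are at most $\delta$.
\end{itemize}
Note that (G1) involves the proper metric $d_S$.

A set $A\subset G$ is \define{$\sigma$--convex} if every geodesic with endpoints in $A$ lies in $\Nb_\sigma(A)$. By definition, a subgroup is \define{relatively quasiconvex} if it is $\sigma$--convex for some $\sigma$ \cite[Definition 4.9]{Osin}. We call $A$ \define{connected} if it spans a connected subgraph of $X$. If $A$ is $\sigma$--convex, then $\Nb_\sigma(A)$ is connected.

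\begin{lemma}\label{lem:near}
Given $\sigma$ and $t$ there is a $\sigma'$ such that, for every $\sigma$--convex set $A$, each geodesic with endpoints in $\Nb_t(A)$ lies in $\Nb_{\sigma'}(A)$.
\end{lemma}
\begin{proof}
Fix one geodesic from $1$ to each element of $B_t$. These finitely many paths have bounded $d_S$--diameter. Join the two endpoints to $A$ by translates of them, and apply (G1) to the resulting quadrilateral.
\end{proof}

In particular, conjugates of relatively quasiconvex subgroups are relatively quasiconvex. For a peripheral coset $c$, let $\pi_c(x)$ be the set of points of $c$ that are $d$--closest to $x$. We need the following standard form of bounded coset penetration.

\begin{lemma}\label{lem:proj}
There is a constant $\beta$ such that, for every peripheral coset $c$:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item If $c'\ne c$ is a peripheral coset, then $\pi_c(c')$ has $d_S$--diameter at most $\beta$.
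\item If $[x,y]$ misses $c$, then $\pi_c(x)\cup\pi_c(y)$ has $d_S$--diameter at most $\beta$.
\item If $[x,y]$ meets $c$, then its first point in $c$ is within $d_S$--distance $\beta$ of each point of $\pi_c(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ be a coset of $P$. Suppose that one side of a geodesic $k$--gon is a $P$--labeled edge in $c$, and that no other side contains such an edge. By \cite[Proposition 3.2]{OsinFill}, the $d_S$--distance between the ends of this edge is at most a constant times $k$. In each of the three statements, the two points being compared either coincide or are the ends of such a side in a triangle or quadrilateral.
\end{proof}

The next lemma is the only place where local quasiconvexity is used. When $\Per$ is empty it concerns finitely many conjugacy classes of subgroups, but in general it concerns infinitely many.

\begin{lemma}\label{lem:cluster}
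For every $t$ there is a $\sigma$ with the following property. If $J\le G$ is locally quasiconvex and $A\subset G$ is a connected union of at most $t$ orbits of $J$, then $A$ is $\sigma$--convex.
\end{lemma}
\begin{proof}
Suppose that $(J_n,A_n)$ are such pairs and that $A_n$ is not $n$--convex. We may assume that there are exactly $t$ orbits, with representatives $a_1,\dots,a_t$ depending on $n$. Put $Q^n_{ij}=a_i\inv J_na_j$. After passing to a subsequence, each $g\in G$ lies in $Q^n_{ij}$ either for all large $n$ or for no large $n$. Let $Q_{ij}$ be the set of elements of the first kind. Then $Q_{ii}$ is a subgroup, and for $P\in\Per$ the set $Q_{ij}\cap P$ is empty or of the form $(Q_{ii}\cap P)g$. Choose $R\ge1$ so that $B_R$ contains generators of each $Q_{ii}\cap P$ and a point of each nonempty $Q_{ij}\cap P$. We take $n$ so large that $Q^n_{ij}\cap B_R=Q_{ij}\cap B_R$ for all $i,j$.

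A \define{block} is a class of the equivalence relation on $A_n$ generated by $d_S(x,y)\le R$. The block containing $x\in J_na_i$ is $xF_i$, where $F_i$ is the set of products
\[
g_1\cdots g_m\qquad\text{with}\quad g_l\in Q_{i_{l-1}i_l}\cap B_R\quad\text{and}\quad i_0=i.
\]
This set does not depend on $n$. The products with $i_m=i$ label the loops in a finite graph, so they form a finitely generated subgroup $C_i\le a_i\inv J_na_i$, and $F_i$ is a finite union of cosets $C_ig$. As $C_i$ is relatively quasiconvex, Lemma~\ref{lem:near} gives a $\sigma_0$, independent of $n$, such that all blocks are $\sigma_0$--convex. We record two further properties.

First, \emph{points of distinct blocks that lie in a common peripheral coset are at $d_S$--distance at least $R_n$, where $R_n\to\infty$}. Indeed, let $x\in J_na_i$ and $y\in J_na_j$ with $x\inv y\in P$. If $x\inv y\in Q_{ij}$, then $x$ and $y$ lie in the same block by the choice of $R$. Otherwise $x\inv y$ lies in $Q^n_{ij}\setminus Q_{ij}$, which misses any given ball for large $n$.

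Second, \emph{there is an $\epsilon$, independent of $n$, such that $\pi_c(D)\subset\Nb_\epsilon(D\cap c)$ whenever a block $D$ meets a peripheral coset $c$}. After translating, $D=F_i$ and $c=P$. Lemma~\ref{lem:proj}(iii), applied to geodesics from points of $F_i$ to $1$, shows that $\pi_P(F_i)\subset\Nb_{\beta+\sigma_0}(F_i)\cap P$. The right side is a finite union of cosets $(C_i\cap P)g$, so it lies in a bounded neighborhood of $C_i\cap P\subset F_i\cap P$.

Now let $a,b\in A_n$. As $A_n$ is connected, there are blocks $D_0\ni a,D_1,\dots,D_m\ni b$ and peripheral cosets $c_1,\dots,c_m$ such that $c_j$ meets $D_{j-1}$ and $D_j$. Take $m$ minimal, so that consecutive blocks are distinct and consecutive cosets are distinct. Assume $R_n>2\epsilon+3\beta$. We claim that
\begin{equation}\label{eq:chain}
\pi_{c_j}(a)\subset\Nb_{\epsilon+\beta}(D_{j-1}\cap c_j)\quad\text{and}\quad\pi_{c_j}(b)\subset\Nb_{\epsilon+\beta}(D_j\cap c_j).
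\end{equation}
By symmetry we need only prove the first inclusion, which holds for $j=1$. Suppose it holds for $j$, and let $u\in\pi_{c_{j+1}}(a)$. Since $c_{j+1}$ meets $D_j$, Lemma~\ref{lem:proj}(i) gives $\pi_{c_j}(u)\subset\Nb_{\epsilon+\beta}(D_j\cap c_j)$. Hence $d_S(\pi_{c_j}(a),\pi_{c_j}(u))>\beta$, and $[a,u]$ meets $c_j$ at some point $w$. Then $u\in\pi_{c_{j+1}}(w)$. Since $c_j$ meets $D_j$, a second use of Lemma~\ref{lem:proj}(i) gives $u\in\Nb_{\epsilon+\beta}(D_j\cap c_{j+1})$, which proves the claim.

By \eqref{eq:chain} and Lemma~\ref{lem:proj}, any geodesic $[a,b]$ meets every $c_j$. Its first point $u_j$ in $c_j$ lies in $\Nb_{\epsilon+2\beta}(D_{j-1})$, its last point $u'_j$ in $c_j$ lies in $\Nb_{\epsilon+2\beta}(D_j)$, and $d(u_j,u_j')\le1$. Thus every point of $[a,b]$ lies on one of the subsegments $[a,u_1],[u'_1,u_2],\dots,[u'_m,b]$. Each of these has both ends near a single block. Lemma~\ref{lem:near} now shows that the $A_n$ are uniformly convex for large $n$, a contradiction.
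\end{proof}

We next define a substitute for the number of branch points of a Stallings graph.

\begin{definition}
For $J\le G$, let $W(J)$ be the union of all geodesics with endpoints in $J$. A point $z\in G$ is a \define{center} of $J$ if there are $a_1,a_2,a_3\in J$, not necessarily distinct, with $(a_i|a_j)_z\le3\delta$ for $i\ne j$. Let $Z(J)\supset J$ be the set of centers, and put
\[
\Br(J)=\{w\in W(J)\mid d(w,Z(J))\le320\delta\}.
\]
The \define{branch number} $\br(J)$ is the number of $J$--orbits in $\Br(J)$.
\end{definition}

Evidently $\Br(H\cap K)\subset\Br(H)\cap\Br(K)$. Since the map $(H\cap K)g\mapsto(Hg,Kg)$ is injective,
\begin{equation}\label{eq:product}
\br(H\cap K)\le\br(H)\br(K).
\end{equation}

\begin{lemma}\label{lem:rank}
There is a constant $C_G$ such that $\rank(J)\le C_G\br(J)$ for every $J\le G$.
\end{lemma}
\begin{proof}
Write $W=W(J)$ and $Z=Z(J)$. By (G1) the set $W$ is $2\delta$--convex. By (G3) we may choose, $J$--equivariantly, a point $\hat z\in W$ with $d(z,\hat z)\le4\delta$ for each $z\in Z$. It follows that geodesics between points of $Z$ stay within $d$--distance $6\delta$ of $W$.

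Suppose that $z_1,z_2,z_3\in Z$ have pairwise Gromov products at most $\delta$ at a point $m$. We claim that $d(m,Z)\le7\delta$. By (G2), for each $i$ there is an $a_i\in J$ with $(a_i|m)_{z_i}\le4\delta$. If $d(m,z_i)>7\delta$ for all $i$, then $(a_i|z_i)_m>3\delta$. Two applications of (G2) then give $(a_i|a_j)_m\le3\delta$ for $i\ne j$, so $m\in Z$. This proves the claim.

Call distinct $z,z'\in Z$ \define{neighbors} if no point of $Z$ is at distance less than $d(z,z')$ from both. By induction on distance, any two points of $Z$ are joined by a chain of neighbors. If $z,z'$ are neighbors and $w\in Z$, then
\begin{equation}\label{eq:neighbor}
(z'|w)_z\le9\delta\qquad\text{or}\qquad(z'|w)_z\ge d(z,z')-9\delta.
\end{equation}
Indeed, the claim applied to $z,z',w$ gives a point of $Z$ that is within $(z'|w)_z+9\delta$ of $z$ and within $d(z,z')-(z'|w)_z+9\delta$ of $z'$.

Call an ordered pair of neighbors $(z,z')$ \define{distant} if $d(z,z')>300\delta$. To each distant pair assign, $J$--equivariantly, a point $y(z,z')\in W$ within $6\delta$ of the point of $[z,z']$ at distance $100\delta$ from $z$. This point lies in $\Br(J)$.

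Suppose that two distant pairs $(z,z')$ and $(u,u')$ are assigned the same point $y$. Then $d(z,u)\le212\delta$, so $(z'|u)_z\le9\delta$ by \eqref{eq:neighbor}. If also $(z'|u')_z\le9\delta$, then $(z'|y)_z\ge94\delta$ forces $(u|y)_z\le10\delta$ and $(u'|y)_z\le10\delta$. This gives $(u|u')_y\ge d(z,y)-20\delta\ge74\delta$, although $y$ is within $6\delta$ of $[u,u']$. So the second alternative of \eqref{eq:neighbor} holds for $w=u'$. Arguing symmetrically, we obtain
\[
d(z,u')\ge d(z,z')+d(z',u')-18\delta,\qquad d(u,z')\ge d(u,u')+d(z',u')-18\delta.
\]
Adding these and using the triangle inequality gives $d(z',u')\le d(z,u)+18\delta\le230\delta$.

Now put $A=\Nb_{2\delta}(\Br(J))$. Let $\Omega$ be the graph whose vertices are the points of $A$ and the peripheral cosets meeting $A$. Join two points of $A$ at $d_S$--distance one, and join each point of $A$ to the peripheral cosets containing it. In addition, for each $J$--orbit of assigned points, select one distant pair $(u,u')$ producing it, and add the $J$--orbit of an edge from $\hat u$ to $\hat u'$. The number of $J$--orbits of edges of $\Omega$ is at most
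\[
\big(|B_{2\delta}|(|S|+|\Per|)+1\big)\br(J).
\]

If $z,z'\in Z$ and $d(z,z')\le300\delta$, then $[\hat z,\hat z']$ lies in $A$, because $W$ is $2\delta$--convex. So $\hat z$ and $\hat z'$ lie in one component of $\Omega$. By the estimates above, the same holds for each distant pair. Hence all the points $\hat z$ lie in a single $J$--invariant component. A group acting on a connected graph with $k$ orbits of edges is generated by $k$ elements together with the stabilizers of at most $k+1$ vertices. Here these stabilizers are trivial or conjugate into members of $\Per$, so they have bounded rank.
\end{proof}

It remains to bound $\br(H)$ in terms of $\rank(H)$. For this we use carriers whose edges may have finite stabilizers. Set
\[
M=(4\delta+1)|B_{2\delta}|.
\]

\begin{definition}
A \define{$\sigma$--carrier} of $H\le G$ consists of an epimorphism $\phi\colon L\to H$, a cocompact action of $L$ without inversions on a simplicial tree $T$, a base vertex $v_0$, and a nonempty set $X_v\subset G$ for each vertex $v$, such that:
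\begin{itemize}
\item Each edge stabilizer $L_e$ has order at most $M$, and $\phi$ is injective on each vertex stabilizer $L_v$.
\item $1\in X_{v_0}$, and $X_{\ell v}=\phi(\ell)X_v$ for all $\ell\in L$.
\item Each $X_v$ is $\sigma$--convex and consists of at most $\sigma$ orbits of $\phi(L_v)$.
\end{itemize}
We denote the carrier by $T$. A vertex $v$ is \define{heavy} if $v\in Lv_0$ or $|L_v|>M$, and \define{light} otherwise. Put $\wt(v)=0$ if $v$ is heavy and $\wt(v)=1/|L_v|$ if $v$ is light. An edge $e$ with endpoints $v,w$ has length $|e|=d(X_v,X_w)$. Summing over orbits of unoriented edges and of vertices, define
\[
c(T)=\sum_e\frac1{|L_e|}-\sum_v\wt(v),\qquad\lambda(T)=\sum_e\frac{|e|}{|L_e|}.
\]
Both lie in $\frac1{M!}\Z$. Let $E(T)$ be the number of orbits of edges and $h(T)$ the number of orbits of heavy vertices.
\end{definition}

Dividing the contribution of each edge equally between its two ends gives $c(T)=\sum_vc_v$. If $\deg(v)$ is the degree of $v$ in $L\backslash T$ and $\val(v)\ge\deg(v)$ is its valence in $T$, then
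\begin{equation}\label{eq:local}
c_v\ge\frac{\deg(v)}{2M}\ \text{ for heavy }v,\qquad c_v=\frac{\val(v)-2}{2|L_v|}\ \text{ for light }v.
\end{equation}

\begin{lemma}\label{lem:clean}
If $T$ is a $\sigma$--carrier of $H$, then $H$ has a $\sigma$--carrier $T'$ with the same values of $c$ and $h$ such that
\[
E(T')\le6Mc(T)\qquad\text{and}\qquad\lambda(T')\le\lambda(T)+\sigma M|B_\sigma|\,E(T).
\]
\end{lemma}
\begin{proof}
We use two moves. To \define{prune} is to delete the orbit of a light vertex of valence one, together with the incident edges. The second move erases the orbit of a light vertex $v$ of valence two whose stabilizer fixes both incident edges, and merges these edges. The two edges lie in different orbits, since otherwise $L\backslash T$ would be a loop with no heavy vertex.

Both moves preserve $c$ and $h$ and reduce $E$. For light $v$, a geodesic between points of $X_v$ lies in a set of at most $\sigma M|B_\sigma|$ points, so this number bounds the $d$--diameter of $X_v$. Each move therefore raises $\lambda$ by at most that amount.

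When neither move applies, each light vertex has either $\val(v)\ge3$, or $\val(v)=2$ and $\deg(v)=1$. By \eqref{eq:local} every $c_v$ is nonnegative, and $c_v\ge\deg(v)/6M$ if $v$ is heavy or $\deg(v)\ge2$. Every edge of $L\backslash T$ has an endpoint of one of these two kinds, which gives the bound on $E$.
\end{proof}

\section{Proof of the main result}

Fix $r\ge1$ and any sequence $H_n$ of locally quasiconvex subgroups of rank at most $r$. We pass to subsequences freely. The notation $O(1)$ denotes a quantity that is bounded, for large $n$, independently of $n$ and of the edges and points under consideration.

The Cayley tree of a free group of rank $r$ that maps onto $H_n$ is a $1$--carrier with $c=r$, in which each $X_v$ is a single point. Put $E_0=6Mr$. Consider the pairs $(c,h)$ with $c\le r$ for which there is a $\sigma$ such that infinitely many $H_n$ have a $\sigma$--carrier with these values. By Lemma~\ref{lem:clean}, such pairs satisfy $c\ge0$ and $h\le E_0+1$, so they form a finite nonempty set. Choose $(c_*,h_*)$ in this set with $c_*$ minimal and, subject to that, with $h_*$ maximal. Fix a corresponding subsequence and a corresponding integer $\sigma\ge(4\delta+1)M$.

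Call a $\sigma$--carrier of $H_n$ \define{extremal} if $(c,h)=(c_*,h_*)$. Let $\lambda_n$ be the least value of $\lambda$ on extremal carriers of $H_n$ with $E\le E_0$. Lemma~\ref{lem:clean} shows that such carriers exist, and that
\begin{equation}\label{eq:min}
\lambda(T)\ge\lambda_n-O(1)\quad\text{for every extremal $T$ with $E(T)\le E_0+1$.}
\end{equation}

\begin{lemma}\label{lem:long}
After passing to a subsequence, $H_n$ has an extremal carrier $T_n$ such that $E(T_n)\le E_0$, $\lambda(T_n)\le\lambda_n+O(1)$, and the lengths of all edges of $T_n$ tend to infinity.
\end{lemma}
\begin{proof}
Start with carriers $T$ realizing $\lambda_n$, and number their edge orbits. After passing to a subsequence, each orbit is either \define{short}, of length $O(1)$, or \define{long}, of length tending to infinity. Remove the interiors of the long edges. Let $Y$ be a component of what remains, with stabilizer $L_Y$. For one edge $e$ in each $L_Y$--orbit of edges of $Y$, choose a geodesic realizing $|e|$. Let $A_Y$ be the union of the $\phi(L_Y)$--translates of these geodesics and the sets $\Nb_\sigma(X_v)$ for $v\in Y$. Then $A_Y$ is connected and consists of $O(1)$ orbits of $\phi(L_Y)$. By Lemma~\ref{lem:cluster} it is $O(1)$--convex.

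Collapse each component to a point. In the resulting graph of groups, replace each vertex group $L_Y$ by $\phi(L_Y)$. The edge groups still inject, and $\phi$ factors through the new fundamental group. With the sets $A_Y$, the new Bass--Serre tree $T'$ is a $\sigma'$--carrier of $H_n$, where $\sigma'$ is independent of $n$. Define $c(Y)$ and $h(Y)$ using the action of $L_Y$ on $Y$ and the weights inherited from $T$. Writing $\wt(Y)$ for the weight of the corresponding vertex of $T'$, we have
\begin{equation}\label{eq:collapse}
c(T)-c(T')=\sum_Y\big(c(Y)+\wt(Y)\big),
\end{equation}
where the sum runs over orbits of components.

Prune $Y$, as a tree with an $L_Y$--action, for as long as possible. This changes neither $c(Y)$ nor $h(Y)$. There are two outcomes.
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item A single vertex $v_Y$ remains. Then $L_Y=L_{v_Y}$, and $Y$ is heavy in $T'$ exactly when $v_Y$ is heavy. The term of $Y$ in \eqref{eq:collapse} vanishes, and $Y$ contributes equally to $h(T)$ and $h(T')$.
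\item An edge remains. Then \eqref{eq:local}, applied to the pruned tree, shows that $c(Y)\ge0$, with strict inequality if $h(Y)>0$. So the term of $Y$ is nonnegative, and it vanishes only if $h(Y)=0$ and $Y$ is heavy in $T'$.
\end{enumerate}
If (b) occurs for some $Y$, then either $c(T')<c_*$, or $c(T')=c_*$ and $h(T')>h_*$. By the choice of $(c_*,h_*)$, this happens for only finitely many $n$. We may therefore assume that (a) always holds.

Let $T_n$ be the collapsed tree, now equipped with the sets $X_{v_Y}$. It is an extremal $\sigma$--carrier with $E(T_n)\le E_0$. Since $A_Y$ is connected and has $O(1)$ orbits under $\phi(L_{v_Y})$, each of its points is within $d$--distance $O(1)$ of $X_{v_Y}$. So no long edge gains more than $O(1)$ in length, and $\lambda(T_n)\le\lambda_n+O(1)$. As $\lambda(T_n)\ge\lambda_n=\lambda(T)$, no long edge loses more than $O(1)$ either.
\end{proof}

From now on $T=T_n$ and $H=H_n$. For each edge $e$ choose a geodesic $\gamma_e$ realizing $|e|$, in such a way that all these geodesics are $H$--translates of at most $E_0$ of them. If $e$ is oriented with origin $v$, let $x_e$ be the end of $\gamma_e$ in $X_v$, and let $y_e$ be its other end.

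Put $\kappa=\sigma+\delta+1$. If $x$ is a point of $X_v$ that is $d$--closest to $y$, then (G3) and the convexity of $X_v$ give
\begin{equation}\label{eq:closest}
(y|a)_x\le\kappa\qquad\text{for all }a\in X_v.
\end{equation}
Suppose that two pairs $(x,y)$ and $(x',y')$ realize $|e|$. By \eqref{eq:closest},
\[
d(y,x')+d(x,y')\ge2|e|+d(x,x')+d(y,y')-4\kappa.
\]
Since $|e|$ is large, (G2) gives $d(x,x')+d(y,y')\le4\kappa+2\delta$. In particular, for all $\ell\in L$,
\begin{equation}\label{eq:equiv}
d(\phi(\ell)x_e,x_{\ell e})=O(1)\qquad\text{and}\qquad d(\phi(\ell)y_e,y_{\ell e})=O(1).
\end{equation}

The next lemma explains the weights in $\lambda$. Folding an edge onto one of its own translates need not shorten the carrier, but it enlarges a stabilizer.

\begin{lemma}\label{lem:fold}
There is a constant $C$ such that, for large $n$, any two distinct oriented edges $e,f$ of $T$ with the same origin satisfy
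\[
d(y_e,y_f)\ge|e|+d(x_e,x_f)+|f|-2C.
\]
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, there are edges $e,f$ with common origin $v$ for which $|e|+d(x_e,x_f)+|f|-d(y_e,y_f)\to\infty$. By \eqref{eq:closest} and (G2),
\begin{align*}
|e|+|f|+2d(x_e,x_f)-4\kappa&\le d(y_e,x_f)+d(x_e,y_f)\\
&\le\max\{|e|+|f|,\ d(x_e,x_f)+d(y_e,y_f)\}+2\delta.
\end{align*}
For large $n$ the maximum must be its first entry. Hence $d(x_e,x_f)=O(1)$ and $(y_e|y_f)_{x_e}\to\infty$. Choose integers $t\to\infty$ with $3t\le\min\{(y_e|y_f)_{x_e},|e|,|f|\}$. Let $p$ and $q$ be the points of $\gamma_e$ at distances $t$ and $2t$ from $x_e$. They are within $O(1)$ of the corresponding points of $\gamma_f$.

If $f\notin Le$, put $\Sigma=L_e\cup L_f$. If $f=\ell e$, put $\Sigma=L_e\cup\{\ell,\ell\inv\}$. In both cases $U=\langle\Sigma\rangle$ is a subgroup of $L_v$. By \eqref{eq:equiv}, each element of $\phi(\Sigma)$ moves $x_e$ and $q$ by $O(1)$.

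We claim that $|U|\le M$. Let $g$ be a product of at most $M$ elements of $\phi(\Sigma)$, so that $g$ also moves $x_e$ and $q$ by $O(1)$. Apply (G1) to a quadrilateral with opposite sides $[x_e,q]\subset\gamma_e$ and $g[x_e,q]$. The point $gp$ is far from the two short sides, so $d_S(gp,p')\le2\delta$ for some $p'\in[x_e,q]$. Now $d(p',X_v)=d(p',x_e)$, while $d(gp,X_v)=t$ because $g$ preserves $X_v$. Thus $d(p,p')\le2\delta$. It follows that $d(p,gp)\le4\delta$, and that there are at most $(4\delta+1)|B_{2\delta}|=M$ possibilities for $g$. As $\phi$ is injective on $U$, the ball of radius $M$ in $(U,\Sigma)$ has at most $M$ elements. It is therefore all of $U$, proving the claim.

Form a new graph $\widehat T$ from $T$ as follows. Add a vertex for each coset $kU\in L/U$, and join it to $kv$ by a new edge. Then move the origins of $ke$ and $kf$ from $kv$ to $kU$. This is well defined by the choice of $U$. Collapsing the stars formed by the new edges recovers $T$, so $\widehat T$ is a tree.

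Choose a geodesic $[p,gp]$ for each $g\in\phi(U)$. Let $X_U$ be the union of their $\phi(U)$--translates, and set $X_{kU}=\phi(k)X_U$. The set $X_U$ has at most $(4\delta+1)M\le\sigma$ orbits, and it is $2\delta$--convex by (G1). So $\widehat T$ is a $\sigma$--carrier. We have added one orbit of edges and one orbit of light vertices, both with stabilizer $U$. Hence $\widehat T$ is extremal and $E(\widehat T)\le E_0+1$.

The new edge has length at most $t$. If $f\notin Le$, then $e$ and $f$ each become shorter by at least $t-O(1)$. When $f$ is a translate of the reverse of $e$, this means that a single orbit is shortened at both ends, by at least $2t-O(1)$ in total; here we use \eqref{eq:equiv} and $3t\le|e|$. Thus
\[
\lambda(\widehat T)-\lambda(T)\le t\Big(\frac1{|U|}-\frac1{|L_e|}-\frac1{|L_f|}\Big)+O(1)\le-\frac tM+O(1).
\]
If $f=\ell e$, then $U$ properly contains $L_e$, and so
\[
\lambda(\widehat T)-\lambda(T)\le t\Big(\frac1{|U|}-\frac1{|L_e|}\Big)\le-\frac t{|U|}\le-\frac tM.
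\]
In either case $\lambda(\widehat T)-\lambda_n\to-\infty$, contradicting \eqref{eq:min}.
\end{proof}

\begin{lemma}\label{lem:path}
Let $e_1,\dots,e_m$ be a nonempty reduced edge path in $T$ from $v$ to $w$, and let $a\in X_v$ and $b\in X_w$. Write $x_j=x_{e_j}$ and $y_j=y_{e_j}$. For large $n$ we have $a\ne b$, and each of
\[
(a|y_j)_{x_j},\qquad(a|b)_{x_j},\qquad(a|b)_{y_j}
\]
is $O(1)$.
\end{lemma}
\begin{proof}
Put $C_1=C+\kappa+\delta$, and take $n$ so large that all edges are longer than $2C_1+\delta$. We show by induction that $(a|y_j)_{x_j}\le C_1$. For $j=1$ this is \eqref{eq:closest}. If it holds for $j$, then $(a|x_j)_{y_j}\ge|e_j|-C_1>C+\delta$. Lemma~\ref{lem:fold} gives $(x_j|y_{j+1})_{y_j}\le C$, so $(a|y_{j+1})_{y_j}\le C+\delta$ by (G2). Using \eqref{eq:closest} at $x_{j+1}$, we obtain
\begin{align*}
d(a,y_{j+1})&\ge d(a,y_j)+d(y_j,y_{j+1})-2C-2\delta\\
&\ge d(a,y_j)+d(y_j,x_{j+1})+|e_{j+1}|-2C_1\\
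&\ge d(a,x_{j+1})+|e_{j+1}|-2C_1,
\end{align*}
which completes the induction.

By symmetry $(b|x_j)_{y_j}\le C_1$, that is, $(b|y_j)_{x_j}\ge|e_j|-C_1>C_1+\delta$. Hence $a\ne b$, and (G2) gives $(a|b)_{x_j}\le C_1+\delta$. The bound at $y_j$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:branch}
$\br(H)=O(1)$.
\end{lemma}
\begin{proof}
Let $V$ be the union of the sets $X_v$. It contains $H$ and consists of at most $\sigma(E_0+1)$ orbits of $H$. Let $\Gamma$ be the union of the geodesics $\gamma_e$.

We first show that $d(z,V)=O(1)$ for every $z\in Z(H)$. Let $a_1,a_2,a_3\in H$ exhibit $z$ as a center, with $a_i\in X_{v_i}$, and let $v$ be the median of $v_1,v_2,v_3$ in $T$. Let $x\in X_v$ be closest to $z$, and put $\rho=d(z,x)$. We may assume that $\rho>\kappa+5\delta$. By (G2), at most one $i$ has $(a_i|x)_z>4\delta$; say $(a_1|x)_z\le4\delta$ and $(a_2|x)_z\le4\delta$. There is a point $b\in X_v$ with $(a_1|a_2)_b=O(1)$. Indeed, Lemma~\ref{lem:path} provides one if $v_1\ne v_2$, and otherwise we take $b=a_1$. By \eqref{eq:closest} we have $(x|b)_z\ge\rho-\kappa>5\delta$, so $(a_i|b)_z\le5\delta$ for $i=1,2$. Therefore
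\[
(a_1|a_2)_b\ge d(z,b)-10\delta\ge\rho-10\delta,
\]
and $\rho=O(1)$.

Next we show that $W(H)\subset\Nb_{O(1)}(V\cup\Gamma)$. Let $a,b\in H$. If they lie in a common $X_v$, then $[a,b]\subset\Nb_\sigma(V)$. Otherwise use the notation of Lemma~\ref{lem:path}. The geodesic $[a,b]$ passes within $d$--distance $O(1)$ of $x_j$ and $y_j$. Let $p_j$ be a point of $\gamma_{e_j}$ nearest to its middle. Since $e_j$ is long, (G1) gives a point $q_j\in[a,b]$ with $d_S(p_j,q_j)\le2\delta$. As in Lemma~\ref{lem:near}, join $p_j$ to $q_j$ by a geodesic of bounded $d_S$--diameter. The subsegment $[q_j,q_{j+1}]$ of $[a,b]$ is one side of a geodesic hexagon with corners
\[
q_j,\ p_j,\ y_j,\ x_{j+1},\ p_{j+1},\ q_{j+1},
\]
whose other five sides lie in $\Nb_{O(1)}(V\cup\Gamma)$. By (G1), so does $[q_j,q_{j+1}]$. The subsegments $[a,q_1]$ and $[q_m,b]$ are treated in the same way, using quadrilaterals. These subsegments cover $[a,b]$.

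Finally, let $w\in\Br(H)$. By the last two paragraphs there is a $w'\in V\cup\Gamma$ with $d_S(w,w')=O(1)$, and a point $a$ of some $X_v$ with $d(a,w')=O(1)$. Suppose that $w'\in\gamma_e$, and orient $e$ away from $v$. Lemma~\ref{lem:path} gives $d(a,y_e)\ge|e|-O(1)$, and hence $d(x_e,w')=O(1)$. So $w'$ either lies in $V$ or is among the first or last $O(1)$ points of some $\gamma_e$. Such points lie in $O(1)$ orbits of $H$. Since $d_S$--balls are finite, the same is true of $\Br(H)$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have shown that every sequence of locally quasiconvex subgroups of rank at most $r$ has a subsequence with bounded branch numbers. Hence there is an $N_r$ such that $\br(H)\le N_r$ for all such subgroups. If $H$ and $K$ are two of them, then Lemma~\ref{lem:rank} and \eqref{eq:product} give
\[
\rank(H\cap K)\le C_G\br(H\cap K)\le C_GN_r^2.\qedhere
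\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Take $\Per=\emptyset$, so that $d=d_S$, and suppose that the $H_n$ are one-ended and pairwise nonconjugate. By Lemma~\ref{lem:path}, the sets $X_v$ are pairwise disjoint for large $n$. The kernel of $\phi$ therefore fixes every vertex, and so it is trivial. Thus $H_n$ acts on $T_n$ with finite edge stabilizers. Being one-ended, it fixes a vertex $v$. It then acts on the connected set $\Nb_\sigma(X_v)$ with at most $k=\sigma|B_\sigma|$ orbits. It follows that, for $p\in X_v$, the group $p\inv H_np$ is generated by a subset of $B_{2k}$. There are only finitely many such subsets, a contradiction.
\end{proof}

\end{document}
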